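\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\geq\geqslant
\let\leq\leqslant
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Definable triangulations with optimal secant approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact definable set of dimension $d$ is carried onto an inscribed polyhedron with $O(\eps^{-d/2})$ simplices by an ambient isotopy moving no point by more than $\eps$. The exponent is optimal. The constant is uniform in definable families, whatever the singularities, and polynomial in the degree for semialgebraic sets. If curved polynomial simplices are allowed, the number needed for a semialgebraic set is polynomial in its degree and in $\log(1/\eps)$.
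\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Cairns \cite{Ca} and Whitehead \cite{Wh}, a compact smooth submanifold of $\R^n$ can be replaced by an inscribed polyhedron with the same topology and nearly the same geometry. In dimension $d$ an error $\eps$ costs $O(\eps^{-d/2})$ simplices, with a constant that depends on the curvature and on how close the manifold comes to itself. Convex hypersurfaces are approximated at the same rate with a universal constant (\cite{Du}, \cite{BI}). Singular sets are triangulable as soon as they are semianalytic or definable in an o-minimal structure (\cite{Lo}, \cite{Hi}, \cite{vdD}). Their triangulations can be made Whitney regular (Shiota \cite{Sh}, Czapla \cite{Cz}), locally Lipschitz \cite{Cz}, or of class $C^p$ (\cite{OS}, \cite{CP}, \cite{Pa}).

These theorems do not say how many simplices a polyhedron needs in order to be both isotopic and close to a singular set. The obstacle is that Whitehead's argument requires an injective differential on every closed simplex, and a cusp has no such triangulation. Smooth members of a family cause the same trouble, since their sheets may come arbitrarily close together.

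Each half of the question has been treated separately. The parametrization theorem of Yomdin and Gromov (\cite{Y1}, \cite{Gr}, \cite{PW}) covers a set by a uniformly bounded number of charts with bounded derivatives. Yomdin \cite[\S5.3]{Y3} deduced uniform bounds for approximation by polynomial patches, using analytic charts in dimension two, and the estimates of Binyamini and Novikov \cite{BN1} yield polylogarithmically many patches in all dimensions. Such patches do not fit together, so the topology is lost. Conversely, the known triangulations of polynomial size (\cite{BPR}, \cite{BNZ}) carry no metric information. Certified meshing achieves both topology and precision for singular surfaces in $\R^3$ (\cite{CGL}; see also \cite{BC}), but to our knowledge without a bound on the size that is independent of the coefficients.

Here we answer the question in every dimension and codimension. A compact definable set of dimension $d$ is $\eps$-isotopic to an inscribed polyhedron with at most $C\eps^{-d/2}$ simplices, whose volume and tangent planes approximate those of the set (Theorem \ref{thm:main}). The exponent cannot be improved even for a sphere. The constant is uniform in definable families, and for a semialgebraic set of complexity $D$ it is at most $D^{c(n)}$. No reach or condition number enters. With polynomial simplices of degree $O(\log(D/\eps))$, the number of simplices drops to $(D\log(1/\eps))^{c(n)}$ (Theorem \ref{thm:poly}).

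The proof replaces nondegeneracy by monotonicity. The classical triangulation, followed also in \cite{Cz}, is given by a triangular map that preserves the order on vertical lines (Proposition \ref{prop:straight}). Suitable secant maps of such a map are homeomorphisms, however degenerate it is (Lemma \ref{lem:secant}). We show that derivatives can be bounded by reparametrizations of the same kind (Theorem \ref{thm:param}), and that this can be done without changing the underlying polyhedron (Proposition \ref{prop:model}).

Throughout, \emph{definable} refers to a fixed o-minimal expansion of the real field. For the basic theory see \cite{vdD}.

\section{Triangular mappings}

In this section we fix the notation and collect elementary facts on maps that preserve the order on vertical lines.

We put $I=[0,1]$ and write $|\cdot|$ for the maximum norm; balls, rotations and measures are euclidean. Logarithms are to base $2$. Simplices are open and complexes are finite. Let $\Gamma_M$ be the grid dividing $I^n$ into closed cubes of side $1/M$. Its \emph{Kuhn triangulation} is cut out by the hyperplanes $Mx_i\in\Z$ and $M(x_i-x_j)\in\Z$.

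\begin{definition}\label{def:control}
Let the data of a statement run through a definable family. A number is \emph{controlled} if it has a bound depending only on the family and on the order of differentiability in question. A set or function is \emph{controlled} if it lies in a definable family depending only on these.

In the semialgebraic case we ask for more. A set has \emph{complexity} at most $D\geq2$ if it is a boolean combination of sign conditions on at most $D$ polynomials of degree at most $D$. For a function we use its graph. If the data are at most $D$ sets of complexity at most $D$, then controlled numbers, and complexities of controlled sets, must be at most $D^c$.

A map is controlled if it has a controlled number of controlled components. The letter $C$ denotes controlled constants. The letter $c$ denotes constants depending only on the dimensions and the order of differentiability.
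\end{definition}

\begin{remark}\label{rem:control}
Start with a controlled number of controlled sets. Control is preserved by boolean operations, cell decomposition, definable choice, and first-order definitions with boundedly many variables and \emph{arbitrary real parameters}. For definable families this is standard. In the semialgebraic case it is the polynomial bound for cylindrical decomposition in a fixed number of variables \cite[Ch.~11]{BPR}. Each controlled object below arises from boundedly many rounds of these operations. A sum of many algebraic functions may have exponential degree, so our sums of such functions will have boundedly many nonzero terms at each point.
\end{remark}

\begin{definition}
Let $\M_n$ be the set of continuous maps $\Phi=(\phi_1,\dots,\phi_n):I^n\to I^n$ such that $\phi_i$ depends only on $x_1,\dots,x_i$, is nondecreasing in $x_i$, and equals $x_i$ when $x_i\in\{0,1\}$. We call $\Phi$ \emph{strict} if each $\phi_i$ is strictly increasing in $x_i$.
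\end{definition}

The set $\M_n$ is closed under composition, convex combinations and uniform limits. Its strict elements form a group of homeomorphisms. A convex combination is strict if a strict map occurs in it with positive weight.

\begin{definition}
An \emph{$\eps$-isotopy} is a definable homeomorphism $h$ of $\R^n$ such that $|h(x)-x|\leq\eps$ for all $x$, and $(1-s)\id+sh$ is a homeomorphism of $\R^n$ for every $s\in I$.
\end{definition}

\begin{remark}\label{rem:extend}
A strict definable $\Phi\in\M_n$ with $|\Phi-\id|\leq\eps$ extends to an $\eps$-isotopy. Take $h(x)=x+\Phi(\bar x)-\bar x$, where $\bar x$ is obtained by truncating each coordinate to $I$. The $i$-th component of $(1-s)\id+sh$ depends on $x_1,\dots,x_i$, increases strictly in $x_i$, and equals $x_i$ for $x_i\notin I$.
\end{remark}

\begin{definition}
A simplicial complex $L$ with $|L|=I^n$ is \emph{cylindrical} if there are complexes $L^i$ with $|L^i|=I^i$ and $L^n=L$, such that the projection $I^i\to I^{i-1}$ maps every simplex of $L^i$ onto a simplex of $L^{i-1}$. The \emph{secant map} of a map $\Phi$ on $L$ agrees with $\Phi$ at the vertices and is affine on each closed simplex.
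\end{definition}

\begin{lemma}\label{lem:secant}
If $L$ is cylindrical and $\Phi\in\M_n$, then the secant map of $\Phi$ belongs to $\M_n$. It is strict if $\Phi$ is strict.
\end{lemma}
\begin{proof}
The projections are simplicial, so the $i$-th component of the secant map is the secant function of $\phi_i$ on $L^i$. An $i$-simplex of $L^i$ has two vertices with the same projection, hence an edge parallel to the $x_i$-axis. On this simplex the $x_i$-derivative of the secant function is the difference quotient of $\phi_i$ along that edge. It is nonnegative, and positive in the strict case. The closed $i$-simplices cover $I^i$, and the faces $x_i=0$ and $x_i=1$ are subcomplexes.
\end{proof}

Kuhn triangulations are cylindrical. More generally, let $L$ be cylindrical and order the vertices of each $L^i$ lexicographically. Parametrize a closed simplex with vertices $a_0<\dots<a_j$ by
\begin{equation}\label{eq:chart}
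\alpha(u)=a_0+\sum_{i=1}^j u_i(a_i-a_{i-1}),\qquad 1\geq u_1\geq\dots\geq u_j\geq0,
\end{equation}
and subdivide it by the Kuhn triangulation of step $1/N$ in $u$. These subdivisions agree on faces and form the \emph{edgewise subdivision} $L_N$ (see \cite{EG}). A $j$-simplex splits into at most $cN^j$ simplices of diameter at most $c/N$. In the coordinates $u$ each projection just deletes some of the $u_i$, so $L_N$ is again cylindrical.

\begin{lemma}\label{lem:hyper}
Let a controlled number of affine functions on $\R^n$ be given. Call a maximal subset of $I^n$ on which they have constant signs a \emph{region}.

a) There is a cylindrical complex with a controlled number of simplices, each contained in a region.

b) There are a controlled integer $M$ and a controlled $q\in\M_n$ which maps each open face of $\Gamma_M$ into a region.
\end{lemma}
\begin{proof}
We use induction on $n$. The nonvertical zero sets are graphs of affine functions on $\R^{n-1}$. Add the constants $0$ and $1$ to these functions, truncate them to $I$, and sort them pointwise:
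$0=\ell_0\leq\dots\leq\ell_b=1$.
Apply the induction hypothesis to the pairwise differences of the untruncated functions and to the given functions that do not involve $x_n$. Over a region of $I^{n-1}$ every $\ell_k$ is affine, and each graph of an $\ell_k$ and each band between consecutive graphs lies in a region.

For a), order the vertices of the complex obtained in $I^{n-1}$. Over each simplex, raise the vertices from level $\ell_k$ to level $\ell_{k+1}$ one at a time. Each nontrivial move sweeps out a simplex, and these simplices with their faces form the required complex.

For b), let $M',q'$ be given by induction. Put $M=bM'$ and, for $v\in I$,
\[
q\Bigl(x',\frac{k+v}{b}\Bigr)=\bigl(q'(x'),\,(1-v)\ell_k(q'(x'))+v\ell_{k+1}(q'(x'))\bigr).\qedhere
\]
\end{proof}

\section{The classical triangulation in triangular form}

The construction in this section is the classical one (\cite{Hi}, \cite[Ch.~8]{vdD}, \cite[\S3]{Cz}). We repeat it because we need the homeomorphism to belong to $\M_n$. Let $B_n$ be the open ball inscribed in $I^n$. Rotations are taken about its centre.

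\begin{proposition}\label{prop:straight}
Let $A_1,\dots,A_l$ be a controlled number of controlled sets with closures in $B_n$. After a rotation of these sets, there are a controlled strict $h_0\in\M_n$ and a complex $K_0$ with $|K_0|=I^n$ and a controlled number of simplices, such that each $h_0^{-1}(A_j)$ is a union of simplices of $K_0$.
\end{proposition}
\begin{proof}
For $n=1$ take $h_0=\id$. Let $n>1$, and let $F$ be the union of the boundaries of the $A_j$. It is compact and of dimension less than $n$. By the good directions lemma \cite[Ch.~7, (4.2)]{vdD}, we may rotate so that every vertical line meets $F$ in a finite set.

Use the induction hypothesis to triangulate the projection of $F$, so that over each simplex $F$ is a union of graphs of continuous functions. Each of these functions extends continuously to the closed simplex, because its limit values at a boundary point form a connected subset of a finite fibre of $F$. Extend it further to a continuous function $\R^{n-1}\to(0,1)$ equal to $1/2$ outside a compact subset of $B_{n-1}$. This is controlled: a continuous $f:S\to[1,2]$ on a closed set is extended by $\inf_{a\in S}f(a)|x-a|/\dist(x,S)$. Sorting these functions and adding constants, we obtain
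\[
0=\eta_0<\eta_1\leq\dots\leq\eta_{b-1}<\eta_b=1,
\]
whose graphs cover $F$. A vertical open segment between consecutive graphs misses $F$, so it is contained in $A_j$ or disjoint from it.

Now apply the induction hypothesis to the sets $\{\eta_k<\eta_{k+1}\}$, $1\leq k\leq b-2$, and to the sets of $x'$ for which $(x',\eta_k(x'))$, respectively $(x',\frac12(\eta_k+\eta_{k+1})(x'))$, lies in $A_j$. After a rotation of the first $n-1$ coordinates we get $h'$ and $K'$. Replace $K'$ by its barycentric subdivision. Then $\eta_k\circ h'=\eta_{k+1}\circ h'$ on a simplex if and only if this holds at all its vertices. So the secant functions $\psi_k$ of $\eta_k\circ h'$ satisfy
\[
\psi_k(x')=\psi_{k+1}(x')\iff \eta_k(h'(x'))=\eta_{k+1}(h'(x')).
\]
For $v\in I$ put
\[
h_0\bigl(x',(1-v)\psi_k(x')+v\psi_{k+1}(x')\bigr)=\bigl(h'(x'),((1-v)\eta_k+v\eta_{k+1})(h'(x'))\bigr).
\]
This is a well-defined bijection of $I^n$. It is continuous because both sides are continuous on the compact space of triples $(x',k,v)$. Thus $h_0$ is a strict element of $\M_n$. Each $h_0^{-1}(A_j)$ is a union of graphs and bands of the $\psi_k$ over simplices of $K'$, and Lemma \ref{lem:hyper}~a) provides $K_0$.
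\end{proof}

\section{A monotone parametrization}

In this section we bound the derivatives of a continuous definable map by reparametrizing within $\M_n$. Two devices come from the proofs of the Yomdin--Gromov theorem (\cite{Gr}, \cite{PW}, \cite{BN2}): following a curve on which a derivative is nearly maximal, and substituting a power near bad points. The additional task is to make all choices continuous in the remaining variables. We pay for this with an arbitrarily small error.

Let $W=I^k$ and $s\geq1$. For $f$ of class $C^{s-1}$ on $W$, let $\|f\|_s$ be the largest of the suprema and Lipschitz constants of the $\partial^\alpha f$, $|\alpha|\leq s-1$. By the Arzel\`a--Ascoli theorem, the set $\{\|f\|_s\leq1\}$ is compact in $C^{s-1}(W)$, and hence closed under pointwise limits.

\begin{lemma}\label{lem:var}
Let $u:I\times W\to\R^m$ be controlled, with $\|u(y,\cdot)\|_1\leq1$ for all $y$. There is a controlled finite set $Z\subset I$ containing $0$ and $1$ with the following property. For each component $J$ of $I\setminus Z$, the map $u$ is continuous on $J\times W$, and there are controlled monotone $C^1$ functions $g_0,\dots,g_k:J\to[-1,1]$ with monotone derivatives such that
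\begin{equation}\label{eq:var}
|u(y,w)-u(y',w)|\leq2\sum_{i=0}^k|g_i(y)-g_i(y')|\qquad(y,y'\in J,\ w\in W).
\end{equation}
\end{lemma}
\begin{proof}
Each $u(\cdot,w)$ has one-sided limits everywhere, and by the Lipschitz bound they are uniform in $w$. So the map $y\mapsto u(y,\cdot)\in C^0(W)$ has at most countably many discontinuities. They form a definable set, hence a finite one, which we put into $Z$.

Let $\Omega$ be the set of interior points of $I\times W$ near which $u$ is $C^1$. Its complement has dimension at most $k$, so the fibre $\Omega_y$ is nonempty for all but finitely many $y$. Put $\Theta(y)=\sup_{w\in\Omega_y}|\partial_yu(y,w)|$.

Suppose that $a(y)$ is a definable function such that $|\partial_yu_\nu(y,w)|\geq a(y)$ for some component $u_\nu$ and some $w\in\Omega_y$. Choose $\nu(y)$ and $w(y)$ definably, and put $g_0(y)=u_{\nu(y)}(y,w(y))$ and $g_i=w_i$ for $i\geq1$. Off a finite set, $\nu$ is locally constant and the $g_i$ are $C^1$ and locally monotone with monotone derivatives. There the chain rule gives
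\[
a(y)\leq\sum_{i=0}^k|g_i'(y)|.
\]
If $\Theta$ were infinite on an interval, $a$ could be any constant there. But the number of intervals of monotonicity, and hence the integral of the right side, is bounded independently of that constant. So $\Theta$ is finite off a finite set, and we take $a=\Theta/2$.

For $w$ in a dense subset of $W$, the segment $I\times\{w\}$ lies in $\Omega$ except for finitely many points. For such $w$ we get \eqref{eq:var} by integration, and for all $w$ by continuity.
\end{proof}

\begin{lemma}\label{lem:der}
Let $r\geq0$, and let $u:I\times W\to\R^m$ be controlled with $\|u(y,\cdot)\|_{r+1}\leq1$ for all $y$. There is a controlled finite set $Z\supset\{0,1\}$ such that $u$ is $C^r$ on $(I\setminus Z)\times W$ and
\[
|\partial_y^j\partial_w^\alpha u|\leq C\dist(y,Z)^{-j}\qquad(j+|\alpha|\leq r).
\]
\end{lemma}
\begin{proof}
For $r=0$ this is contained in Lemma \ref{lem:var}. For $r\geq1$, apply that lemma to $(\partial_w^\alpha u)_{|\alpha|\leq r}$, and put $\rho=\dist(\cdot,Z)$. Since $g_i$ and $g_i'$ are monotone and $|g_i|\leq1$, we have $|g_i'|\leq2/\rho$. The right derivative $\partial_y^+u$ is a pointwise limit of difference quotients. So \eqref{eq:var} gives $\|\partial_y^+u(y,\cdot)\|_r\leq C/\rho(y)$.

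Apply the induction hypothesis to $C^{-1}\rho\,\partial_y^+u$, extended by zero over $Z$. Add $Z$ and the midpoints of its complementary intervals to the resulting finite set, and call the union $Z_1$. Off $Z_1$ the function $\rho$ is locally affine and at least $\dist(\cdot,Z_1)$. By the Leibniz rule, $\partial_y^+u$ is $C^{r-1}$ there and satisfies the required bounds. The derivatives of $u$ in $w$ alone are continuous by Lemma \ref{lem:var}. Integrating $\partial_y^+u$ in $y$, we see that $u$ is $C^r$.
\end{proof}

If $u$ depends definably on further variables $t$, then so do $Z$ and the $g_i$ in both lemmas, though not continuously. The next lemma repairs this.

\begin{lemma}\label{lem:sample}
Let a cube $T$ be partitioned into a controlled number of controlled sets, and let $\delta>0$. There is a controlled number of open sets $U_i\subset T$, with continuous maps $\rho_i:U_i\to T$ and $\lambda_i,\mu_i:T\to I$, all controlled independently of $\delta$, such that

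a) $\rho_i(U_i)$ lies in one set of the partition, and $|\rho_i(t)-t|<\delta$;

b) each point lies in at most $1+\dim T$ of the $U_i$;

c) $\sum\lambda_i=1$, $\mu_i=1$ wherever $\lambda_i>0$, and $\mu_i=0$ outside $U_i$.
\end{lemma}
\begin{proof}
Triangulate $T$ compatibly with the partition, by applying Proposition \ref{prop:straight} to a small copy of $T$. By uniform continuity we may assume that $T$ is a polyhedron partitioned into its simplices. Let $t_v$ be the barycentric coordinates, and fix a small $\kappa>0$. For a simplex $\sigma$, let $a_\sigma$ be the minimum of $t_v$ over the vertices of $\sigma$. Let $b_\sigma$ be the maximum over the other vertices, or $0$ if there are none. Put
\[
\omega_\sigma=\max\bigl(0,\min(a_\sigma-b_\sigma,\kappa-b_\sigma)\bigr),\quad U_\sigma=\{\omega_\sigma>0\},\quad
\rho_\sigma(t)=\frac{\sum_{v\in\overline\sigma}t_vv}{\sum_{v\in\overline\sigma}t_v}.
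\]
Then $\rho_\sigma(U_\sigma)\subset\sigma$, and a) holds for small $\kappa$. Distinct simplices of equal dimension have disjoint sets $U_\sigma$, which gives b). Each $t$ lies in $U_\sigma$ for the simplex spanned by the vertices with $t_v\geq\kappa$, so $\omega=\max_\sigma\omega_\sigma$ is positive. Take $\mu_\sigma=\min(1,2\omega_\sigma/\omega)$, and take $\lambda_\sigma$ proportional to $\max(0,\omega_\sigma-\omega/2)$.
\end{proof}

The product of $\lambda_i$ or $\mu_i$ with a bounded continuous function on $U_i$ will be extended by zero. It is then continuous on $T$.

\begin{proposition}\label{prop:step}
Let $T,W$ be cubes and $r\geq1$. Let $G:T\times I\times W\to\R^m$ be continuous and controlled, with $\|G(t,y,\cdot)\|_{r+1}\leq1$. For every $\eta>0$ there are continuous maps $\psi:T\times I\to I$ and $\widetilde G:T\times I\times W\to\R^m$ such that each $\psi(t,\cdot)$ is nondecreasing and onto, and
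\[
|\widetilde G(t,v,w)-G(t,\psi(t,v),w)|\leq\eta,\qquad\|\widetilde G(t,\cdot,\cdot)\|_r\leq C.
\]
The maps $\psi,\widetilde G$ and the constant $C$ are controlled independently of $\eta$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We first obtain a Lipschitz bound in $y$. For each $t$, apply Lemma \ref{lem:var} to $u=(\partial_w^\alpha G(t,\cdot,\cdot))_{|\alpha|\leq r}$. This map is continuous on $I\times W$, by compactness of bounded sets for $\|\cdot\|_{r+1}$.

Number the components of $I\setminus Z$ from left to right, starting with $0$. On the $j$-th one, normalize affinely each nonconstant function among $y,g_0,\dots,g_k$ so that it increases from $0$ to $1$. Let $\ell(t,y)$ be $j$ plus the average of the normalized functions. Then $\ell(t,\cdot)$ extends to a continuous increasing function on $I$ with $\ell(t,0)=0$ and $\ell\leq C$, and
\begin{equation}\label{eq:length}
|u(y,w)-u(y',w)|\leq C|\ell(t,y)-\ell(t,y')|\qquad(y,y'\in I).
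\end{equation}

Take a cell decomposition of $T\times I$ such that $\ell$ is continuous on each cell. Over each cell $P\subset T$, the function $\ell$ is continuous on all of $P\times I$. Indeed, near a graph it is squeezed, by monotonicity, between its values on the adjacent cells, and $\ell(t,\cdot)$ is continuous.

Apply Lemma \ref{lem:sample} to these cells $P$, with $\delta$ so small that changing $t$ by less than $\delta$ changes $G$ by at most $\eta/2$. Put
\[
\Lambda(t,y)=y+\sum_i\mu_i(t)\,\ell(\rho_i(t),y).
\]
Let $\chi(t,\cdot)$ be the inverse of the homeomorphism $\Lambda(t,\cdot)/\Lambda(t,1)$ of $I$; it is continuous on $T\times I$. Put
\[
G_1(t,y,w)=\sum_i\lambda_i(t)\,G(\rho_i(t),\chi(t,y),w).
\]
This map is continuous and within $\eta/2$ of $G(t,\chi(t,y),w)$. If $\lambda_i(t)>0$, then $\ell(\rho_i(t),\chi(t,\cdot))$ is Lipschitz with constant $\Lambda(t,1)\leq C$. By \eqref{eq:length}, all $\partial_w^\alpha G_1$ with $|\alpha|\leq r$ are bounded by $C$ and $C$-Lipschitz in $y$.

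\textbf{Step 2.} It follows that $\|\partial_y^+G_1(t,y,\cdot)\|_r\leq C$. Lemma \ref{lem:der} gives finite sets $Z(t)=\{z_1(t),\dots,z_b(t)\}$, with repetitions allowed, off which $G_1(t,\cdot,\cdot)$ is $C^r$ and
\begin{equation}\label{eq:gain}
|\partial_y^j\partial_w^\alpha G_1|\leq C\dist(y,Z(t))^{1-j}\qquad(j\geq1,\ j+|\alpha|\leq r).
\end{equation}
Partition $T$ so that the $z_\nu$ are continuous on each piece. Apply Lemma \ref{lem:sample} again, with $\delta$ adapted to $G_1$ and $\eta/2$, and denote the new maps by the same letters. Sort the continuous functions $\mu_i\cdot(z_\nu\circ\rho_i)$, together with $0$ and $1$, into
\[
0=b_0\leq b_1\leq\dots\leq b_M=1.
\]
Whenever $\lambda_i(t)>0$, the set $Z(\rho_i(t))$ is contained in $\{b_0(t),\dots,b_M(t)\}$.

Let $\kappa$ be the polynomial with $\kappa(0)=0$, $\kappa(1)=1$ and $\kappa'$ proportional to $v^r(1-v)^r$. For $v\in I$ put
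\[
\psi_1\Bigl(t,\frac{\nu+v}{M}\Bigr)=b_\nu(t)+\bigl(b_{\nu+1}(t)-b_\nu(t)\bigr)\kappa(v).
\]
Finally, put $\psi(t,v)=\chi(t,\psi_1(t,v))$ and
\[
\widetilde G(t,v,w)=\sum_i\lambda_i(t)\,G_1(\rho_i(t),\psi_1(t,v),w).
\]
The approximation within $\eta$ is immediate.

\textbf{Step 3.} Fix $t$, an index $i$ with $\lambda_i(t)>0$, and $\nu$. We estimate $G_1(\rho_i(t),\psi_1,w)$ in the local variable $v\in(0,1)$ of the $\nu$-th interval. Put $\Delta=b_{\nu+1}(t)-b_\nu(t)$ and $\bar v=\min(v,1-v)$. If $\Delta=0$, the map does not depend on $v$. Otherwise
\[
\dist(\psi_1,Z(\rho_i(t)))\geq c^{-1}\Delta\bar v^{\,r+1},\qquad|\partial_v^j\psi_1|\leq c\,\Delta\bar v^{\,r+1-j}\quad(1\leq j\leq r).
\]
Let $j\geq1$ and $j+|\alpha|\leq r$. The derivative $\partial_v^j\partial_w^\alpha$ of the composition is a sum of boundedly many terms
\[
(\partial_y^a\partial_w^\alpha G_1)\,\partial_v^{j_1}\psi_1\cdots\partial_v^{j_a}\psi_1,\qquad a\geq1,\quad j_1+\dots+j_a=j.
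\]
By \eqref{eq:gain}, each term is at most
\[
C(\Delta\bar v^{\,r+1})^{1-a}\Delta^a\bar v^{\,a(r+1)-j}=C\Delta\bar v^{\,r+1-j}.
\]
So these derivatives are bounded, and tend to zero at both ends of the interval, uniformly in $w$. The derivatives in $w$ alone are continuous and bounded by Step 1. Hence the composition is $C^r$ on the whole of $I\times W$, with norm at most $CM^r$. The same holds for the convex combination $\widetilde G(t,\cdot,\cdot)$.

The number $\eta$ entered only through real parameters in Lemma \ref{lem:sample}, so it does not affect control.
\end{proof}

\begin{theorem}[Monotone parametrization]\label{thm:param}
Let $G:I^n\to[-1,1]^m$ be continuous and controlled, and let $r\geq1$. There is a sequence of definable maps $\Psi_j\in\M_n$ such that $G\circ\Psi_j$ converges uniformly to a map $G_\infty$ with $\|G_\infty\|_r\leq C$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:step} to the variables $x_n,x_{n-1},\dots,x_1$ in turn, with orders $r+n-1,\dots,r$. At each step $T$ carries the earlier variables and $W$ those already treated; at the first step $W$ is a point. The input of each step is the output $\widetilde G$ of the preceding one, divided by a controlled constant.

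The substitutions $x_i=\psi_i(x_1,\dots,x_{i-1},v_i)$ define a map $\Psi\in\M_n$. The map $G\circ\Psi$ is within $C\eta$ of a map of norm $\|\cdot\|_r\leq C$, and $C$ does not depend on $\eta$. Let $\eta\to0$ and pass to a subsequence.
\end{proof}

\section{A triangulation with optimal secant approximation}\label{sec:main}

In this section we combine Proposition \ref{prop:straight} with Theorem \ref{thm:param}. Fix a compact definable set $X\subset I^n$ of dimension $d$, and definable subsets $A_1,\dots,A_l$ of $X$. These are the data to which Definition \ref{def:control} refers.

After a homothety and a rotation, which change distances by a factor depending only on $n$, we may assume that $X\subset B_n$ and that Proposition \ref{prop:straight} gives $h_0$ and $K_0$ for $X,A_1,\dots,A_l$. By Lemma \ref{lem:hyper}~b), there are controlled $M$ and $q\in\M_n$ such that $q$ maps each open face of $\Gamma_M$ into a simplex of $K_0$. So for $\sigma\in K_0$ the set
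\[
E_\sigma=q^{-1}(\overline\sigma)
\]
is a union of closed faces of $\Gamma_M$.

We need two operations adapted to this grid. The folding map $x\mapsto(\dist(Mx_i,2\Z))_i$ sends each cube $Q$ of $\Gamma_M$ affinely onto $I^n$. Let $\iota_Q:I^n\to Q$ be its inverse. For $\Psi\in\M_n$ put
\[
\Psi^\sharp=\iota_Q\circ\Psi\circ\iota_Q^{-1}\quad\text{on }Q.
\]
Since $\Psi$ preserves the closed faces of $I^n$, these formulas agree on common faces. The map $\Psi^\sharp$ belongs to $\M_n$ and preserves every closed face of $\Gamma_M$.

Next, let $\gamma\in\M_n$ act on each coordinate by sending all points within $1/(3M)$ of a node $j/M$ to that node, and affinely in between. It maps the $1/(3M)$-neighbourhood of $E_\sigma$ into $E_\sigma$. Put
\[
H_\Psi=h_0\circ q\circ\Psi^\sharp\circ\gamma\in\M_n .
\]

\begin{proposition}\label{prop:model}
There are a strict piecewise linear $p\in\M_n$ and a cylindrical complex $L$ refining $\Gamma_{3M}$, with a controlled number of simplices, such that

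a) each $p^{-1}(\sigma)$, $\sigma\in K_0$, is a union of simplices of $L$;

b) for every definable $\Psi\in\M_n$, the map $H_\Psi$ is a uniform limit of strict definable maps $f\in\M_n$ with $f(p^{-1}(\sigma))=h_0(\sigma)$ for all $\sigma\in K_0$.
\end{proposition}
\begin{proof}
Let $q^\flat\in\M_n$ be the secant map of $q$ on the Kuhn triangulation of $\Gamma_{4M}$. Suppose that $q^\flat(x)\in\overline\sigma$. The simplex containing $x$ lies in a cube of $\Gamma_M$, which $q$ maps into some $\overline{\sigma'}$ with $\sigma'\in K_0$. The point $q^\flat(x)$ is a convex combination, with positive weights, of the images of the vertices of that simplex. It lies in the face $\overline\sigma\cap\overline{\sigma'}$ of $\overline{\sigma'}$, so those images do too. Hence $\dist(x,E_\sigma)\leq1/(4M)$.

By compactness, for small $\delta>0$ the strict map $p=(1-\delta)q^\flat+\delta\id$ satisfies
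\begin{equation}\label{eq:near}
p(x)\in\overline\sigma\ \Longrightarrow\ \dist(x,E_\sigma)<1/(3M)\qquad(\sigma\in K_0).
\end{equation}
Each $p^{-1}(\sigma)$ is described by a controlled number of affine conditions, so Lemma \ref{lem:hyper}~a) gives $L$.

For $0<\tau<1$ put
\[
\theta=(1-\tau)\,q\circ\Psi^\sharp\circ\gamma+\tau p.
\]
This map is strict. If $p(x)\in\overline\sigma$, then $\gamma(x)\in E_\sigma$ by \eqref{eq:near}. Thus $\Psi^\sharp(\gamma(x))\in E_\sigma$, and $\theta(x)\in\overline\sigma$ by convexity.

So the homeomorphism $\theta\circ p^{-1}$ maps each closed simplex of $K_0$ into itself. It maps each one onto itself, by induction on the dimension, since a continuous self-map of a ball that restricts to a homeomorphism of the boundary is surjective. Hence it preserves the open simplices as well. The maps $f=h_0\circ\theta$ have the required property and tend to $H_\Psi$ as $\tau\to0$.
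\end{proof}

We call the maps $f$ in b) \emph{admissible}. The sets $f^{-1}(X)$ and $f^{-1}(A_j)$ are unions of simplices of $L$, and they are the same for all admissible $f$. Let $L_X$ be the $d$-dimensional subcomplex with $|L_X|=f^{-1}(X)$.

\begin{corollary}\label{cor:H}
For every $r\geq1$ there is a uniform limit $H\in\M_n$ of admissible maps such that $\|H\|_r\leq C$ on each cube of $\Gamma_{3M}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:param} to
\begin{equation}\label{eq:G}
G=(h_0\circ q\circ\iota_Q)_Q,
\end{equation}
where $Q$ runs over the cubes of $\Gamma_M$, and put $H=\lim H_{\Psi_j}$. A cube of $\Gamma_{3M}$ is mapped affinely by $\gamma$ into some $Q$. On that cube, $H$ is the $Q$-component of $G_\infty$ composed with $\iota_Q^{-1}\circ\gamma$.
\end{proof}

We can now prove the main theorem. We metrize the grassmannian $\mathbb G_{d,n}$ by the distance between orthogonal projections, and write $\mathcal H^d$ for Hausdorff measure.

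\begin{theorem}[Triangulation with optimal secant approximation]\label{thm:main}
Let $X\subset I^n$ be a compact definable set of dimension $d$, and let $A_1,\dots,A_l$ be definable subsets of $X$. There is a constant $C$ such that for every $\eps\in(0,1)$ there are a simplicial complex $K$ in $\R^n$ and an $\eps$-isotopy $h$ with the following properties.

a) $h(|K|)=X$, and each $A_j$ is a union of sets $h(\sigma)$, $\sigma\in K$.

b) $h$ fixes the vertices of $K$. In particular, they lie on $X$.

c) $K$ has at most $C\eps^{-d/2}$ simplices, each of diameter at most $C\sqrt\eps$.

d) For every $1$-Lipschitz function $\varphi:\R^n\times\mathbb G_{d,n}\to[-1,1]$,
\[
\Bigl|\int_{|K|}\varphi(x,T_x|K|)\,d\mathcal H^d-\int_X\varphi(x,T_xX)\,d\mathcal H^d\Bigr|\leq C\sqrt\eps .
\]

One constant $C$ serves for all members of a definable family of such data. If $l\leq D$ and all the sets are semialgebraic of complexity at most $D$, one can take $C=D^{c(n)}$.
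\end{theorem}
\begin{proof}
\textbf{Step 1.} Take $H$ from Corollary \ref{cor:H} with $r=2$. For an integer $N\geq1$, choose an admissible $f$ with $|f-H|\leq N^{-2}$. Let $s$ be the secant map of $f$ on the edgewise subdivision $L_N$. By Lemma \ref{lem:secant}, $s$ is strict. So
\[
K=\{s(\sigma):\ \sigma\in L_N,\ \sigma\subset|L_X|\}
\]
is a simplicial complex, and it has at most $CN^d$ simplices. The strict map $h=f\circ s^{-1}$ satisfies a) and b).

\textbf{Step 2.} Each simplex of $L_N$ has diameter at most $c/N$ and lies in a cube of $\Gamma_{3M}$. By Taylor's formula, $H$ is within $CN^{-2}$ of its own secant map, and the latter is within $N^{-2}$ of $s$. Hence
\[
\sup|h-\id|=\sup|f-s|\leq CN^{-2},
\]
and the simplices of $K$ have diameter at most $C/N$. Extend $h$ by Remark \ref{rem:extend}, and take the least $N$ with $CN^{-2}\leq\eps$. This proves everything except d).

\textbf{Step 3.} We show that $\mathcal H^d$-almost every point of $X$ has exactly one preimage under $H$ in $|L_X|$. The map $H:|L_X|\to X$ is a uniform limit of homeomorphisms $f_j:|L_X|\to X$, so it is onto.

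Its fibres are connected. Indeed, if $H(x)=H(x')=y$, join $f_j(x)$ to $f_j(x')$ by arcs in $X$ shrinking to $y$. A subsequence of the preimages of these arcs converges to a continuum that contains $x$ and $x'$ and lies in $H^{-1}(y)$.

Finally, $H$ is Lipschitz. By the area formula almost all its fibres are finite, hence single points. Moreover, the image of the $(d-1)$-skeleton is null.

\textbf{Step 4.} Let $\alpha$ be the chart \eqref{eq:chart} of a $d$-simplex of $L_X$. Then $\|H\circ\alpha\|_2\leq C$. On each Kuhn simplex, the partial derivatives of $s\circ\alpha$ are difference quotients of $f\circ\alpha$ with step $1/N$. Since $|f-H|\leq N^{-2}$, they differ from the partial derivatives of $H\circ\alpha$ by at most $C/N$.

For a simple $d$-vector $\xi$, let $F(x,\xi)$ be the euclidean length of $\xi$ times the value of $\varphi$ at $x$ and the plane of $\xi$, with $F(x,0)=0$. This function is $C$-Lipschitz on $\{|\xi|\leq C\}$. By the area formula and Step 3, the two integrals in d) are the sums, over the $d$-simplices of $L_X$, of
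\[
\int F(g,\partial_1g\wedge\dots\wedge\partial_dg)\,du
\]
for $g=s\circ\alpha$ and $g=H\circ\alpha$ respectively. They therefore differ by at most $C/N$.
\end{proof}

\begin{remark}
The exponent in c) is optimal for $d<n$. Let $X$ be a round $d$-sphere of radius $R$. A segment within euclidean distance $\eps\leq R$ of $X$ has length at most $4\sqrt{R\eps}$, as one sees by considering its midpoint. So a polyhedron within Hausdorff distance $\eps$ of $X$ needs at least a constant times $\eps^{-d/2}$ simplices, even with no condition on its topology.
\end{remark}

\section{Polynomial simplices}

In this section we allow the simplices to be curved and obtain faster convergence. We keep the notation of Section \ref{sec:main}.

\begin{definition}
An \emph{$\eps$-model of degree $k$} of $(X;A_1,\dots,A_l)$ is a simplicial complex $K$ with an injective map $g:|K|\to\R^n$ such that

1) on each closed simplex, $g$ is a polynomial immersion of degree at most $k$;

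2) for some $\eps$-isotopy $h$, the pair $(K,h\circ g)$ is a triangulation of $X$ compatible with the $A_j$.
\end{definition}

\begin{theorem}[Polynomial models]\label{thm:poly}
Let $X,A_1,\dots,A_l$ be as in Theorem \ref{thm:main}, and let $0<\eps\leq1/2$.

a) For every $k\geq1$ there is an $\eps$-model of degree $k$ with at most $C\eps^{-d/k}$ simplices, where $C$ depends on $k$ and is uniform in definable families.

b) If $l\leq D$ and all the sets are semialgebraic of complexity at most $D$, there is an $\eps$-model of degree at most $c\log(D/\eps)$ with at most $(D\log(1/\eps))^c$ simplices, where $c=c(n)$.
\end{theorem}

Both parts rest on the following lemma.

\begin{lemma}\label{lem:correct}
Let $H$ be a uniform limit of admissible maps. Let $P:I^n\to\R^n$ be continuous, and polynomial of degree at most $k$, $k\geq1$, on each cube, or on each Kuhn simplex, of a grid $\Gamma_{M'}$. Suppose that $P_i$ depends only on $x_1,\dots,x_i$ and equals $x_i$ for $x_i\in\{0,1\}$. Suppose also that, for some $\delta>0$,
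\[
|P-H|\leq\delta,\qquad\partial_iP_i\geq-\delta\ \text{ on every piece}.
\]
Then there is a $4\delta$-model of degree $k$ with at most $C(M')^d$ simplices.
\end{lemma}
\begin{proof}
The map $g=(P+2\delta\id)/(1+2\delta)$ has a triangular Jacobian matrix with positive diagonal on every closed piece. So it is a strict element of $\M_n$, and $|g-H|\leq3\delta$. Choose an admissible $f$ with $|f-H|\leq\delta$. Then $h=f\circ g^{-1}$ extends to a $4\delta$-isotopy.

Each simplex of $L_X$ meets at most $c(M')^d$ pieces. The intersections form a complex of convex polytopes, each with at most $c$ faces. Let $K$ be its barycentric subdivision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}~a)]
Take $H$ from Corollary \ref{cor:H} with $r=k+1$. Let $P$ be its Lagrange interpolant of degree $k$ on the Kuhn triangulation of $\Gamma_{3MN}$. The projections are simplicial and send nodes to nodes, so $P_i$ depends only on $x_1,\dots,x_i$. It also has the right boundary values. The standard interpolation estimate \cite[\S3.1]{Ci} bounds $P-H$ and its first derivatives by $CN^{-k}$. Since $\partial_iH_i\geq0$, Lemma \ref{lem:correct} applies with $\delta=CN^{-k}$.
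\end{proof}

For b) we replace Theorem \ref{thm:param} by an exponentially accurate statement. Cutting an interval in geometric progression towards the bad points is an idea of Yomdin \cite{Y2}. In the next two statements $\beta\geq3$ is an integer, and control is understood with $D\beta$ in place of $D$.

\begin{lemma}\label{lem:onevar}
Let $T$ be a cube, and let $G:T\times I\to[-1,1]$ be continuous and semialgebraic of complexity at most $D$. There is a controlled number of controlled functions $z_\nu:T\to I$ with the following property. On every interval having no $z_\nu(t)$ in its interior, $G(t,\cdot)$ is within $2^{-\beta}$ of a polynomial of degree less than $\beta$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $\mathcal P$ consist of the polynomials $P(t,y,u)$ describing the graph of $G$, and all their derivatives in $u$. A point of the graph is isolated on its vertical line, so some $P\in\mathcal P$ satisfies $P=0$ and $\partial_uP\neq0$ there. The $j$-th derivative in $y$ of such a simple root is $Q_{P,j}/(\partial_uP)^{2j-1}$, where $Q_{P,j}$ is a polynomial of degree at most $2jD$.

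Fix $t$ and write $f=G(t,\cdot)$. Let $Z_0(t)$ consist of $0$, $1$ and the boundary points of the zero sets, along the graph of $f$, of all $P\in\mathcal P$ and all $Q_{P,j}$ with $j\leq\beta+1$. On a component $J$ of $I\setminus Z_0(t)$, the function $f$ is a simple root of one fixed $P$. It is analytic there, and $f',\dots,f^{(\beta+1)}$ have constant signs.

Let $y\in J$ and $\rho=\dist(y,\partial J)$. On one of the two intervals of length $\rho$ ending at $y$ we have $|f^{(\beta)}|\geq|f^{(\beta)}(y)|$. The finite difference of order $\beta$ with step $\rho/\beta$ on that interval is at most $2^\beta$ in modulus. Hence $|f^{(\beta)}(y)|\leq(2\beta/\rho)^\beta$. So on any interval $J'\subset J$ with
\begin{equation}\label{eq:whitney}
\operatorname{length}J'\leq\dist(J',\partial J)/11,
\end{equation}
the Taylor polynomial of degree $\beta-1$ approximates $f$ within $(2e/11)^\beta\leq2^{-\beta}$.

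\textbf{Step 2.} We may assume that $f$ is strictly monotone on $J$. Cut $J$ at its midpoint and consider the half adjacent to the left endpoint $z$; the other half is symmetric. Write
\[
P(t,z+s,u)=\sum_{i=0}^Dp_i(u)s^i .
\]
Not all $p_i$ vanish identically. Let $a$ run over the real parts of the complex roots of the nonzero $p_i$. Cut wherever $f=a\pm2^j$ with $j\in\Z$, $-\beta\leq j\leq1$.

Let $z+(s_0,s_1)$ be one of the resulting intervals, and let $U$ be its image under $f$. If $U\subset[a-2^{-\beta},a+2^{-\beta}]$ for some $a$, a constant approximates $f$. Otherwise the length of $U$ is at most $\dist(U,a)$ for every $a$. Then each nonzero $p_i$ has no zero on $U$, and its modulus varies on $U$ by a factor at most $2^D$.

The terms $p_i(f(z+s))s^i$ add up to zero, so the two largest moduli differ by a factor at most $D$. If their indices are $i$ and $i'$, then $\log s$ lies within $2D+\log D\leq3D$ of a number depending only on $i$, $i'$ and $U$. Hence the interval $(\log s_0,\log s_1)$ has length at most $E=6D(D+1)^2$. In particular $s_0>0$. Cutting at the points $z+(12/11)^js_0$, $1\leq j\leq8E$, leaves intervals that satisfy \eqref{eq:whitney}.

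\textbf{Step 3.} Every cut point is obtained from $t$ by choosing at most two points of $Z_0(t)$, a complex root of a nonzero $p_i$, and an isolated solution of $f=a\pm2^j$. This uses boundedly many real variables and a controlled number of choices of polynomials and indices. So all cut points lie in a controlled subset of $T\times I$ with finite fibres. A cylindrical decomposition of that set gives the $z_\nu$.
\end{proof}

We interpolate at the $k+1$ Chebyshev extremal points of an interval. They include the endpoints, and their Lebesgue constant is at most $k+1$ \cite[Theorem 15.2]{Tr}.

\begin{proposition}\label{prop:exp}
Let $G_1,\dots,G_m:I^n\to[-1,1]$, $m\leq D$, be continuous and semialgebraic of complexity at most $D$. There are a semialgebraic $\Psi\in\M_n$ and an integer $M'\leq(D\beta)^c$ such that, on each cube of $\Gamma_{M'}$, each $G_j\circ\Psi$ is within $2^{-\beta}$ of a polynomial of degree at most $3^n\beta$ in each variable.
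\end{proposition}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Put $k=3\beta$ and $T=I^{n-1}$. Apply Lemma \ref{lem:onevar} to each $G_j$, with $k$ in place of $\beta$. Partition $T$ so that all the resulting $z_\nu$ are continuous on each piece. Apply Lemma \ref{lem:sample}, with $\delta$ so small that changing $t$ by less than $\delta$ changes each $G_j$ by at most $2^{-k}$. Sort the functions $\mu_i\cdot(z_\nu\circ\rho_i)$, together with $0$ and $1$, into $b_0\leq\dots\leq b_{M_1}$, and put
\[
\psi\Bigl(t,\frac{\nu+v}{M_1}\Bigr)=(1-v)b_\nu(t)+vb_{\nu+1}(t)\qquad(v\in I).
\]

Given $t$, choose $i$ with $\lambda_i(t)>0$ and compare $G_j(t,\cdot)$ with $G_j(\rho_i(t),\cdot)$. We see that $v\mapsto G_j(t,\psi(t,(\nu+v)/M_1))$ is within $2^{1-k}$ of a polynomial of degree less than $k$. So it is within $(k+2)2^{1-k}$ of its interpolant at the Chebyshev points $v_a$.

The interpolated values $G_j(t,\psi(t,(\nu+v_a)/M_1))$ form a controlled number of continuous controlled functions of $t$. The induction hypothesis, with $k$ in place of $\beta$, gives $\Psi'$ and $M_2$ for them. Take $\Psi(t,v)=(\Psi'(t),\psi(\Psi'(t),v))$ and $M'=M_1M_2$. The total error is at most
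\[
(k+2)2^{1-k}+(k+1)2^{-k}=(9\beta+5)2^{-3\beta}\leq2^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}~b)]
Apply Proposition \ref{prop:exp} to the components of the map \eqref{eq:G}. Put $H=H_\Psi$, $k=3^n\beta$ and $M''=3MM'$. By Proposition \ref{prop:model}, $H$ is a uniform limit of admissible maps. On each cube of $\Gamma_{M''}$ it is within $2^{-\beta}$ of a polynomial map of degree at most $k$ in each variable.

Let $P$ be the tensor product Chebyshev interpolant of $H$ on these cubes. It is continuous, $P_i$ depends only on $x_1,\dots,x_i$ and has the right boundary values, and
\[
|P-H|\leq\eta:=\bigl(1+(k+1)^n\bigr)2^{-\beta}.
\]
Take $\beta$ large enough that $\eta\leq1/4$, and rescale a cube to unit size. Since $|P|\leq2$, Markov's inequality gives $|\partial_i^2P_i|\leq8k^4$. From any point we can move by $\sqrt\eta$ in one of the two $x_i$-directions without leaving the cube. The corresponding difference quotient of $P_i$ is at least $-2\sqrt\eta$, because $H_i$ is nondecreasing. Returning to the original scale, we get
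\[
\partial_iP_i\geq-\delta,\qquad\delta:=6M''k^4\sqrt\eta\leq(D\beta)^c\,2^{-\beta/2}.
\]
For $\beta=\lceil c'\log(D/\eps)\rceil$, with $c'$ large in terms of $n$, we have $4\delta\leq\eps$. Lemma \ref{lem:correct} then gives an $\eps$-model of degree $nk$ with at most $(D\beta)^c$ simplices. This is the assertion.
\end{proof}

\begin{remark}
In an $\eps$-model, $g$ extends from each closed simplex to an analytic embedding of a neighbourhood in its affine span. So the sets $g(\sigma)$ form a stratification of $g(|K|)$ with the Whitney (B) and Verdier conditions. We do not claim these conditions for the corresponding strata of $X$ itself; a triangulation of $X$ with them, without a bound relating size and distance, is given by \cite{Cz}. Nor do we claim that the exponents in Theorem \ref{thm:poly} are optimal.
\end{remark}

\end{document}
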